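\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Covering numbers and small presentations of the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact, semilocally simply connected geodesic space of diameter $D$ that is covered by $N$ balls of radius $\eps/4$ and has at most $M$ classes of loops of length at most $\eps$ at each point. We show that $\pi_1(X)$ has a presentation with at most $2MN^2$ generators of length less than $2D+\eps/2$ and at most $4M^{3/2}N^{5/2}$ relations of the form $g_ig_j=g_m$, and that its rank is $O(N^2+M^{1/2}N^{3/2})$. This replaces a bound of Plaut and Wilkins in which $N$ has exponent $8(D+\eps)/\eps$. The exponents of $N$, the order of the rank bound and the radius $\eps/4$ are optimal. For fixed $M$, the number of groups that occur is $\exp(N^{5/2+o(1)})$. Some excess over $2D$ is necessary: we give a counterexample to the Plaut-Wilkins bound as stated for generators of length at most $2D$. We also prove a polynomial bound at length $2D$ when relations with four letters are allowed.
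\end{abstract}

\section{Introduction}

Call a presentation \textit{triangular} if each relation has the form $g_ig_j=g_m$. By a theorem of Gromov (\cite{G1}), the fundamental group of a compact Riemannian manifold of diameter $D$ has a triangular presentation whose generators are loops of length at most $2D$. Bounding the number of generators leads to the finiteness theorems of Anderson (\cite{An}) and Shen-Wei (\cite{ShW}), both of which assume a lower bound on Ricci curvature. Plaut and Wilkins (\cite{PW}) found a common generalization in which curvature is replaced by two metric quantities.

The first is the least number $C(X,r)$ of open $r$-balls that cover $X$. For the second, let the \textit{length} $|g|$ of $g\in\pi_1(X,x)$ be the infimum of the lengths of its representatives, and put
\[
\Gamma(X,L):=\sup_{x\in X}\#\{g\in\pi_1(X,x):|g|\le L\}.
\]
Theorem 1 of \cite{PW} states that if $X$ is a compact, semilocally simply connected geodesic space of diameter $D$, then at any basepoint $\pi_1(X)$ has a triangular presentation with at most
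\begin{equation}
\frac{8(D+\eps)}{\eps}\,\Gamma(X,\eps)\,C\left(X,\frac{\eps}{4}\right)^{8(D+\eps)/\eps} \label{pw}
\end{equation}
generators of length at most $2D$.

In this paper we find the correct dependence on the covering number. It is quadratic, and the diameter plays no part in it. We begin with the fundamental group; the statement for discrete fundamental groups from which it follows is Theorem \ref{general}.

\begin{theorem}
\label{main}Let $X$ be a compact, semilocally simply connected geodesic space of diameter $D$. Let $\eps>0$, $M:=\Gamma(X,\eps)$ and $N:=C(X,\frac{\eps}{4})$. At any basepoint:
\begin{enumerate}
\item $\pi_1(X)$ has a triangular presentation with at most $2MN^2$ generators, all of length less than $2D+\frac{\eps}{2}$, and at most $4M^{3/2}N^{5/2}$ relations.
\item Some set of at most $\frac12N^2+2M^{1/2}N^{3/2}$ of these generators already generates $\pi_1(X)$.
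\end{enumerate}
\end{theorem}

For positive integers $M,N$, let $\mathcal{X}(M,N)$ be the class of compact, semilocally simply connected geodesic spaces with $\Gamma(X,\eps)\le M$ and $C(X,\frac{\eps}{4})\le N$ for some $\eps>0$. Up to renaming generators, there are at most $k^{3\rho+1}$ triangular presentations with at most $k$ generators and between $1$ and $\rho$ relations. This gives a quantitative form of the Plaut-Wilkins finiteness theorem (Corollary 2, \cite{PW}).

\begin{corollary}
\label{count}The spaces in $\mathcal{X}(M,N)$ have at most $(2MN^2)^{13M^{3/2}N^{5/2}}$ fundamental groups up to isomorphism.
\end{corollary}

There are matching lower bounds, apart from a logarithmic factor in the exponent of the last one.

\begin{theorem}
\label{sharp}There are constants $c,N_0>0$ such that for all $M\ge1$ and $N\ge N_0$:
\begin{enumerate}
\item For some $X\in\mathcal{X}(M,N)$, every generating set of $\pi_1(X)$ has at least $c(N^2+M^{1/2}N^{3/2})$ elements.
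\item For some $X\in\mathcal{X}(1,N)$, every presentation of $\pi_1(X)$, triangular or not, has at least $cN^{5/2}$ relations.
\item The spaces in $\mathcal{X}(1,N)$ have at least $2^{cN^{5/2}}$ non-isomorphic fundamental groups.
\end{enumerate}
The spaces in the last two parts may be taken to be simplicial $2$-complexes with at most $N$ vertices.
\end{theorem}

The radius $\frac{\eps}{4}$ cannot be increased either (Example \ref{radius}). Since every connected simplicial $2$-complex with $N$ vertices has a metric that puts it in $\mathcal{X}(1,N)$ (Lemma \ref{metric}), we also see that simplicial complexes with $N$ vertices have $\exp(N^{5/2+o(1)})$ fundamental groups. The earlier bounds known to us are $2^{O(N^3)}$, used by Rudyak-Sabourau (\cite{RS}), and $2^{cN^2}$, which follows from Newman's work on torsion in homology (\cite{Ne}). See \cite{GMMP} for small $N$.

The generators in Theorem \ref{main} may be longer than $2D$. This cannot be avoided.

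\begin{theorem}
\label{counter}For every odd $m\ge3$ and every $n\ge2$ there is a finite $2$-complex $X$, with a basepoint and a geodesic metric of diameter $D$, such that
\[
D\le n+\tfrac72,\qquad C(X,2)\le n+2,\qquad \Gamma(X,8)\le(2m+1)^9,
\]
and every triangular presentation of $\pi_1(X)$ with generators of length less than $2D+1$ has at least $m^n$ generators.
\end{theorem}

Take $\eps=8$. With $m=3$, we see that lengths less than $2D+\frac{\eps}{8}$ can force the number of generators to be exponential in $N$ while $M$ stays bounded. With $n=10$ and $m$ large, the quantity (\ref{pw}) is $O(m^9)$, whereas $m^{10}$ generators are needed. \textit{So the bound (\ref{pw}) is false as stated.} The step that fails is at the end of the proof of Theorem 3(3) in \cite{PW}, where $r$ choices among $M$ elements are counted as $rM$ rather than $M^r$. The finiteness theorem of \cite{PW} remains true, as Corollary \ref{count} shows.

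Gromov's length $2D$ can nevertheless be kept, with polynomial bounds, if one more letter is allowed in the relations.

\begin{theorem}
\label{exact}Let $X,D,\eps,M$ be as in Theorem \ref{main}, and let $N:=C(X,\frac{\eps}{8})$. At any basepoint:
\begin{enumerate}
\item $\pi_1(X)$ is generated by at most $\frac32N^2+6M^{1/2}N^{3/2}$ elements of length at most $2D$.
\item $\pi_1(X)$ has a presentation with generators of length at most $2D$ and relations of the forms $g_ig_j=g_m$ and $g_ig_jg_l=g_m$. The number of generators and relations is at most $C_0(1+\frac{D}{\eps})M^{3/2}N^{5/2}$, where $C_0$ is an absolute constant.
\end{enumerate}
\end{theorem}

For the general theorem we recall the construction of Berestovskii-Plaut (\cite{BP}), in the notation of \cite{PW}. A $\delta$\textit{-chain} is a finite sequence of points in which consecutive points are less than $\delta$ apart. Two such chains are $\delta$\textit{-homotopic} if one can pass from one to the other, through $\delta$-chains with the same endpoints, by inserting or deleting one point at a time. A closed chain, or $\delta$\textit{-loop}, is $\delta$\textit{-null} if it is $\delta$-homotopic to a single point. The length of a chain is the sum of the distances between consecutive points, and $|[\alpha]|$ is the infimum of the lengths in the class of $\alpha$. The classes of $\delta$-chains starting at the basepoint $\ast$ form a space $X_\delta$ with metric $d([\alpha],[\beta])=|[\overline{\alpha}\ast\beta]|$, where the bar denotes reversal. The classes of loops form a group $\pi_\delta(X)$ under concatenation. We use the following facts about a compact geodesic space $X$, from Sections 2 and 3 of \cite{PW}.

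\begin{enumerate}
\item[(A)] The endpoint map $X_\delta\to X$ is a regular covering with deck group $\pi_\delta(X)$. The metric of $X_\delta$ is the lifted length metric, and it is proper and geodesic.
\item[(B)] Every $\delta$-loop of length less than $3\delta$ is $\delta$-null.
\item[(C)] If $X$ is semilocally simply connected and $\delta$ is small enough, then $X_\delta$ is the universal cover, and $\pi_1(X)\cong\pi_\delta(X)$ by a length-preserving isomorphism at every basepoint.
\end{enumerate}

Let $\Gamma_\delta(X,L)$ be the supremum, over basepoints, of the number of $g\in\pi_\delta(X)$ satisfying the strict inequality $|g|<L$.

\begin{theorem}
\label{general}Let $X$ be a compact geodesic space of diameter $D$. Let $r,\delta>0$, $M:=\Gamma_\delta(X,4r+2\delta)$ and $N:=C(X,r)$. Then both conclusions of Theorem \ref{main} hold for $\pi_\delta(X)$, with generators of length less than $2D+2r+\delta$.
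\end{theorem}

If $r=\frac{\delta}{4}$ then $M=1$ by (B). Thus $\pi_\delta(X)$ always has a triangular presentation with at most $2C(X,\frac{\delta}{4})^2$ generators of length less than $2D+\frac32\delta$. This improves both the number $C(X,\frac{\delta}{4})^{8(D+\delta)/\delta}$ and the length $2D+2\delta$ in Theorem 3(1),(2) of \cite{PW}.

Plaut and Wilkins count all group elements of length up to about $2D$. We count only the orbits of edges in a nerve of the covering space, and then discard redundant edges and triangles. Several ingredients have earlier sources. Presentations obtained from actions on simply connected spaces are classical (\cite{Ma}, \cite{Br}). When $M=1$, nerves of balls that are small compared with the systole are a standard tool (\cite{G2}, \cite{RS}, \cite{BBB}), and for such balls a quadratic bound on the rank is immediate. Proposition \ref{triangles} is an equivariant version of the double pyramid argument by which S\'os, Erd\H{o}s and Brown (\cite{SEB}) showed that a $2$-complex with $N$ vertices and no embedded sphere has $O(N^{5/2})$ triangles. Their theorem already implies the upper count for simplicial complexes. The new difficulty is that a sphere may contain several translates of one triangle, and then need not make it redundant.

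The lower bounds use the known connection between Sidon sets and nonpositive curvature (cf. \cite{BaP}); the exponent $\frac52$ also appears for random complexes (\cite{BHK}). Saving vertices by identifying them is an idea taken from \cite{Ne} and \cite{FS}.

One question that we leave open is whether the powers of $M$ in the first part of Theorem \ref{main} and in Corollary \ref{count} can be lowered.

\section{Basic Tools for Presentations}

By a $G$\textit{-complex} we mean a connected $2$-complex whose $1$-skeleton is a simple graph and whose $2$-cells are attached along cycles, with an action of a group $G$ that is free on vertices and has finitely many orbits of cells. Edges and $2$-cells may have non-trivial stabilizers.

A \textit{marking} is a map $\mu$ from the vertices to $G$ with $\mu(gv)=g\mu(v)$. Each orbit contains exactly one vertex with $\mu(v)=1$, which we call \textit{basic}. The \textit{label} of an oriented edge is
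\[
\ell(v,w):=\mu(v)^{-1}\mu(w).
\]
It depends only on the orbit of $(v,w)$. If $o$ is basic, the labels along any edge path from $o$ to $go$ have product $g$. So $G$ is generated by one label from each edge orbit of any connected invariant spanning subgraph.

\begin{proposition}
\label{present}Let $K$ be a simply connected marked $G$-complex with a basic vertex $o$. For each basic vertex $v$, let $P_v$ be an edge path from $o$ to $v$. Let $S\subset G$ consist of all labels and all $\mu(w)$ with $w$ on some $P_v$. Then $G$ is presented by generators $[s]$, $s\in S$, and the following relations:
\begin{enumerate}
\item[(a)] $[1][1]=[1]$;
\item[(b)] $[\ell(v,w)][\ell(w,v)]=[1]$ for each orbit of oriented edges;
\item[(c)] $[\ell(v_1,v_2)]\cdots[\ell(v_{j-1},v_j)]=[\ell(v_1,v_j)]$ for one $2$-cell $v_1\cdots v_j$ in each orbit;
\item[(d)] $[\mu(w)][\ell(w,w')]=[\mu(w')]$ for each step $(w,w')$ of each $P_v$.
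\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ be the group so presented. The relations hold in $G$, so $[s]\mapsto s$ defines a surjection $\theta:H\to G$. By (a), (b), (c) and simple connectivity, the product in $H$ of the labels along an edge path from $v$ to $w$ depends only on $v$ and $w$. Call it $h(v,w)$. Then $h(u,v)h(v,w)=h(u,w)$ and $h(gv,gw)=h(v,w)$, so $\psi(g):=h(o,go)$ is a homomorphism $G\to H$.

By (d), $h(o,w)=[\mu(w)]$ for each $w$ on some $P_v$. In particular $h(o,v)=1$ for basic $v$. Any vertex is $w=gv$ with $v$ basic and $g=\mu(w)$, and therefore
\[
h(o,w)=h(o,go)h(go,gv)=\psi(\mu(w)).
\]
It follows that $[\mu(w)]=\psi(\mu(w))$ for $w$ on $P_v$, and that for every edge
\[
[\ell(v,w)]=h(o,v)^{-1}h(o,w)=\psi(\ell(v,w)).
\]
So $\psi\circ\theta$ fixes all generators of $H$, and $\theta$ is injective.
\end{proof}

\begin{definition}
A $G$-complex has type $(M,N)$ if it is simplicial, has at most $N$ orbits of vertices, and for each vertex $v$ at most $M$ vertices of $Gv$, including $v$, lie within two edges of $v$.
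\end{definition}

Any two neighbors of a vertex are within two edges of each other. So in a complex of type $(M,N)$ all degrees are at most $MN$, and there are at most $MN^2$ orbits of oriented edges.

\begin{proposition}
\label{edges}A $G$-complex of type $(M,N)$ has a connected invariant spanning subgraph with at most $\frac12N^2+2M^{1/2}N^{3/2}$ orbits of edges.
\end{proposition}

\begin{proof}
Take a minimal connected invariant spanning subgraph. No closed edge path in it uses an edge orbit exactly once, since that orbit could then be deleted.

For vertex orbits $A$ and $B$, possibly equal, let $m_{AB}$ be the number of edge orbits of the subgraph that join them. Fix $A$ and $v\in A$. For each $B$ and each unordered pair of distinct edge orbits joining $A$ and $B$, choose a two-edge path from $v$ to a vertex of $A$ that uses both orbits. Different pairs give different endpoints; otherwise the two paths would form a closed path using some orbit exactly once. Hence $\sum_B\binom{m_{AB}}{2}\le M$. By the Cauchy-Schwarz inequality,
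\[
\sum_B\max\{m_{AB}-1,0\}\le\sqrt{2MN}.
\]
So the number of edge orbits is at most $\binom{N+1}{2}+N\sqrt{2MN}$, which is at most $\frac12N^2+2M^{1/2}N^{3/2}$.
\end{proof}

\begin{proposition}
\label{triangles}A simply connected $G$-complex of type $(M,N)$ has a simply connected invariant subcomplex with the same $1$-skeleton and at most $2M^{3/2}N^{5/2}$ orbits of triangles.
\end{proposition}

\begin{proof}
Let $K$ be a minimal simply connected invariant subcomplex containing the $1$-skeleton, and put $\Delta:=MN$. Refer to the orbit of a triangle of $K$ as its \textit{color}. Since $G$ acts freely on vertices, a vertex lies in at most three triangles of any one color.

For distinct vertices $x,y$, define a graph $L_{xy}$ on their common neighbors: join $a$ to $b$ if $xab$ and $yab$ are triangles of $K$ of different colors. We say that the edge $ab$ \textit{carries} these two colors. Each color is carried by at most six edges of $L_{xy}$.

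We claim that if $ab$ carries a color $\kappa$, then every path from $a$ to $b$ in $L_{xy}$ has an edge carrying $\kappa$. Otherwise there is a cycle in which only $ab$ carries $\kappa$. The cones over this cycle from $x$ and $y$ form a sphere in $K$ with exactly one triangle of color $\kappa$. The boundary of this triangle, and hence of each of its translates, can be contracted using other colors only. So the color $\kappa$ can be deleted from $K$, contrary to minimality.

Now delete the edges of $L_{xy}$ in stages, at each stage choosing a color that is still carried and removing all edges that carry it. Each stage removes at most six edges and, by the claim, increases the number of components. Therefore
\begin{equation}
\#E(L_{xy})\le6\,\#V(L_{xy}). \label{link}
\end{equation}

Let $Q$ be the number of orbits of tuples $(x,y,a,b)$ such that $ab$ is an edge of $L_{xy}$. For fixed $x$ we have $\sum_y\#V(L_{xy})\le\Delta(\Delta-1)$, so (\ref{link}) gives $Q\le12N\Delta(\Delta-1)$. On the other hand, list the orbits of oriented edges, and let $t_i$ be the number of triangles containing an edge of the $i^{th}$ orbit. Extend the list by zeros to have $N\Delta$ terms, and let $t$ be their mean. Given $(a,b)$ in the $i^{th}$ orbit, there are $t_i$ choices for $x$ and then at least $t_i-3$ for $y$. By convexity,
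\[
N\Delta\,t(t-3)\le\sum_it_i(t_i-3)\le Q\le12N\Delta(\Delta-1).
\]
If $t>4\sqrt{\Delta}$ then $t(t-3)>16\Delta-12\sqrt{\Delta}\ge12\Delta-9$, a contradiction. So $\sum t_i\le4N\Delta^{3/2}$. This sum is the number of orbits of ordered triangles. The stabilizer of a triangle has order $1$ or $3$, so each color accounts for at least two such orbits. There are thus at most $2N\Delta^{3/2}$ colors.
\end{proof}

\section{Extremal Complexes}

Let $K$ be a finite connected $2$-complex, possibly with multiple edges, whose $2$-cells are triangles with three distinct vertices. Give each edge length $1$. In each triangle, join an interior point to the three corners by arcs of length $\frac12$, and make each of the three resulting regions a round hemisphere with equator of length $2$. With the induced length metric, $K$ is a compact, locally contractible geodesic space. This is the metric we use unless another is specified. The words ``vertex'' and ``edge'' refer to the original cells.

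\begin{lemma}
\label{metric}Every point of $K$ is within $\frac12$ of a vertex. Every rectifiable path with endpoints in the $1$-skeleton is fixed-endpoint homotopic to a path in the $1$-skeleton that is no longer. If $K$ is simplicial with at most $N$ vertices, then $K\in\mathcal{X}(1,N)$.
\end{lemma}

\begin{proof}
Each hemisphere has two antipodal vertices at distance $1$, which gives the first statement. For the second, replace each excursion into an open hemisphere by a shortest arc of the equator, and remove backtracking. What remains inside a triangle runs from one corner to another, has length $1$, and may be replaced by an edge. If $K$ is simplicial, its $1$-skeleton has no cycle shorter than $3$, so every loop in $K$ shorter than $3$ is null-homotopic. Take $\eps=\frac52$.
\end{proof}

\begin{example}
\label{radius}Let $a>\frac14$ and $\frac{1}{2a}<\eps<2$. If $X$ consists of two vertices joined by $m$ edges, then $\Gamma(X,\eps)=1$ and $C(X,a\eps)\le2$, while $\pi_1(X)$ has rank $m-1$. So there is no bound in terms of $\Gamma(X,\eps)$ and $C(X,a\eps)$.
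\end{example}

Let $q>17$ be prime, and let $A_1,A_2,A_3$ be disjoint copies of $\mathbb{F}_q^2$. Define $K_q$ to be the complete tripartite graph on these sets, with a triangle on $(x,y,z)\in A_1\times A_2\times A_3$ whenever $x+y+z$ lies on the parabola $\{(s,s^2):s\in\mathbb{F}_q\}$. It has $3q^2$ vertices, $3q^4$ edges and $q^5$ triangles.

\begin{lemma}
\label{sidon}Let $K$ be a subcomplex of $K_q$ containing the $1$-skeleton. Then the universal cover $\widetilde K$ is contractible, $\pi_1(K)$ is torsion-free, and any set of pairwise adjacent vertices of $\widetilde K$ spans a simplex.
\end{lemma}

\begin{proof}
The link of a vertex $x$ is bipartite. If $y,z,y',z'$ were a $4$-cycle in it, then
\[
(x+y+z)+(x+y'+z')=(x+y+z')+(x+y'+z)
\]
with all four terms on the parabola. An unordered pair of points on the parabola is determined by its sum, so $y=y'$ or $z=z'$, a contradiction. Thus all links have girth at least $6$.

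For this proof only, make the triangles flat and equilateral. Every cycle in a link then has length at least $2\pi$. By the link condition and the Cartan-Hadamard theorem (Chapters II.5 and II.4, \cite{BH}), $\widetilde K$ is CAT(0). The first two assertions follow. Three pairwise adjacent vertices form a geodesic triangle whose angles are at most $\frac{\pi}{3}$ by comparison. Two of its edges are therefore adjacent in a link, and the three vertices span a simplex. There are no four pairwise adjacent vertices, since $\widetilde K$ is tripartite.
\end{proof}

We do not know how often different subcomplexes of $K_q$ have isomorphic fundamental groups. To get around this, we modify them so that the triangles can be read from the elements of order two.

\begin{proposition}
\label{many}Connected simplicial $2$-complexes with at most $69q^2$ vertices have at least $2^{q^5-9q^4}$ non-isomorphic fundamental groups.
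\end{proposition}

\begin{proof}
Let $K$ be one of the $2^{q^5}$ complexes in Lemma \ref{sidon}. At each vertex $v$, attach a six-vertex projective plane by one of its vertices, and let $t_v$ be a non-contractible cycle of three edges through $v$ in this plane. For each edge $e$ from $v\in A_a$ to $w\in A_b$, $a<b$, attach a disk along the loop $(t_v\,e\,t_w\,\overline e)^2$. Let $b_1,\dots,b_{16}$ be the successive vertices of this loop. Triangulate the disk with interior vertices $z_1,\dots,z_{17}$ and triangles
\[
b_ib_{i'}z_i,\qquad b_{i'}z_iz_{i'},\qquad z_iz_{i'}z_{17},
\]
where $1\le i\le16$ and $i'$ is the cyclic successor of $i$. The result is a simplicial complex $K^+$.

Give the vertex $z_j$ of this disk the name $(a,b,j,v+jw)$, and identify vertices with the same name. Interior vertices of one disk have different names. Moreover, the endpoints of an interior edge of a disk still determine $v$ and $w$. Indeed, they provide either $v+jw$ for two values of $j$, or else $v+jw$ for one value $j\ne0$ together with one of $v,w$. So the identification creates no loops or multiple edges, and the quotient is simplicial. It has at most $6\cdot3q^2+3\cdot17q^2=69q^2$ vertices. Since only points were identified, its fundamental group is $H_K=\pi_1(K^+)\ast F$ with $F$ free.

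Let $I_K\subset H_1(H_K;\mathbb{F}_2)$ be the image of $\{g\in H_K:g^2=1\}$. We claim that
\begin{equation}
I_K=\{0\}\cup\Big\{\sum_{v\in\sigma}[t_v]:\sigma\text{ is a simplex of }K\Big\}. \label{inv}
\end{equation}
There is a retraction $K^+\to K$ that sends each projective plane to its vertex and each disk into its edge. The covering of $K^+$ pulled back from $\widetilde K$ is obtained by making the same attachments to $\widetilde K$. So the kernel of $\pi_1(K^+)\to\pi_1(K)$ is the right-angled Coxeter group
\[
W=\langle\,t_v,\ v\text{ a vertex of }\widetilde K\mid t_v^2,\ (t_vt_w)^2\text{ for adjacent }v,w\,\rangle.
\]
An element of order two in $H_K$ is conjugate into $\pi_1(K^+)$, and then lies in $W$ because $\pi_1(K)$ is torsion-free. In a right-angled Coxeter group, the elements of order two are exactly the conjugates of products of distinct, pairwise adjacent generators. (Apply Theorem 12.3.4 of \cite{Da} to the subgroup on the finitely many generators involved.) Now (\ref{inv}) follows from Lemma \ref{sidon}.

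The classes $[t_v]$ are linearly independent, since each $t_v$ occurs an even number of times in each added relator. Thus $I_K$ spans a copy of $\mathbb{F}_2^{3q^2}$, and as a subset of this space it determines $K$. The isomorphism type of $H_K$ determines this subset up to a linear automorphism. There are fewer than $2^{9q^4}$ such automorphisms, so fewer than $2^{9q^4}$ complexes $K$ give any one group.
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{sharp}]
For the first part, join each pair of $N\ge3$ vertices by $m$ edges, where $m$ is the largest integer with $1+(N-1)m(m-1)\le M$. Then $m\ge\max\{1,\sqrt{M/(2N)}\}$. Let $x$ be a point of this graph $X$ and $v$ a nearest vertex. A non-trivial reduced loop at $x$ of length less than $3$ consists of a cycle of two edges and a stem of length less than $\frac12$. Moving the basepoint to $v$ turns it into one of the $(N-1)m(m-1)$ oriented two-edge cycles at $v$. So $X\in\mathcal{X}(M,N)$, with $\eps=\frac52$. The group $\pi_1(X)$ is free of rank $m\binom N2-N+1\ge mN^2/9$.

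For the other parts, use Bertrand's postulate to choose a prime $q>17$ with $69q^2\le N\le276q^2$. Since $K_q$ is aspherical, its Euler characteristic gives $b_2(\pi_1(K_q))\ge q^5-3q^4$. Every presentation of a group $G$ has at least $b_2(G)$ relations, so the second part follows from Lemma \ref{metric}. The third follows from Lemma \ref{metric} and Proposition \ref{many}.
\end{proof}

The last example has exponentially many geodesics that run side by side and end on a M\"obius band. Short generators are forced to follow the band one triangle at a time.

\medskip

\begin{proof}[Proof of Theorem \protect\ref{counter}]
Let $\Theta$ be the graph with vertices $y_0,\dots,y_n$ in which $y_i$ is joined to $y_{i+1}$ by edges $e_{i,1},\dots,e_{i,m}$. Consider the rooted tree of words of length at most $n$ in the letters $1,\dots,m$. Map it to $\Theta$ by sending a word $w$ of length $i$ to $y_i$, and the edge from $w$ to $wa$ to $e_{i,a}$. The mapping cylinder has a \textit{rung} from each $w$ to its image, and a square $w,wa,y_{i+1},y_i$ for each edge of the tree. Divide each square by a diagonal from $w$ to $y_{i+1}$. Attach to the root a tail of three edges, whose free end is the basepoint $\ast$. The resulting complex $Z$ deformation retracts to $\Theta$.

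Put $T:=m^n$, an odd number, and list the leaves of the tree as $z_1,\dots,z_T$, with indices modulo $T$. Form $X$ from $Z$ by adding, for every $i$, the edges $z_iz_{i+1}$ and $z_iz_{i+2}$ and the triangles $z_iz_{i+1}z_{i+2}$ and $y_nz_iz_{i+2}$.

We first compute $\pi_1(X)$. The loops $y_nz_iz_{i+2}y_n$ are null-homotopic. The loops $t_i:=y_nz_iz_{i+1}y_n$ are new generators, subject only to $t_it_{i+1}=1$. As $T$ is odd, they are all equal and have order two. Let $p_i$ be the path that runs from $\ast$ through the tail and the tree to $z_i$, and then along the rung to $y_n$. Then
\[
\pi_1(X,\ast)=F\ast\langle t\mid t^2\rangle,\qquad F:=\pi_1(Z,\ast),\quad t:=[p_1t_1\overline{p_1}].
\]
The elements $u_i:=[p_i\overline{p_1}]\in F$ are distinct, because the $p_i$ retract to distinct reduced paths in $\Theta$.

Next we check the estimates. Put $R:=n+3$. Every vertex is within $R$ of $\ast$, so every point is within $R+\frac12$ of each point of the tail. Every point off the tail is within $\frac32$ of some $y_i$, so two such points are within $R$ of each other. Hence $D\le R+\frac12$. The open balls of radius $2$ about the $y_i$ and the midpoint of the tail cover $X$, so $C(X,2)\le n+2$.

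Give $\mathbb{R}P^2$ one cell in each dimension, and attach it to $\Theta$ at $y_n$. The retraction of $Z$ extends to a map $X\to\Theta\vee\mathbb{R}P^2$ that is an isomorphism on $\pi_1$ and sends each edge to an edge or a vertex. Degrees in the target are at most $2m$. By Lemma \ref{metric}, at any vertex of $X$ there are at most $(2m+1)^9$ classes of length at most $9$. Moving the basepoint to a nearest vertex adds at most $1$ to lengths, so $\Gamma(X,8)\le(2m+1)^9$.

Now we describe the short elements. By Lemma \ref{metric}, an element of length less than $2D+1\le2R+2$ is represented by a loop of at most $2R+1$ edges. Assign heights $0,1,2,3$ along the tail, and height $3+i$ to $y_i$ and to the words of length $i$. An edge changes height by at most $1$, and the edges not in $Z$ join leaves, which have height $R$. So a loop of at most $2R+1$ edges that is not contained in $Z$ ascends in $R$ steps to some $z_a$, crosses to some $z_b$, and descends in $R$ steps. The only ascending path from $\ast$ to a leaf is the one through the tree. The loop therefore represents $u_au_b^{-1}$ if $b=a\pm2$, and $u_atu_b^{-1}$ if $b=a\pm1$. Thus every element of length less than $2D+1$ lies in
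\[
F\cup\{s_1^{\pm1},\dots,s_T^{\pm1}\},\qquad s_i:=u_itu_{i+1}^{-1}.
\]
By the normal form in a free product, the $T$ pairs $\{s_i,s_i^{-1}\}$ are disjoint.

It remains to show that a triangular presentation with generators in this set uses a member of every pair. Suppose not. After shifting indices we may assume that $s_T^{\pm1}$ is not used, so all generators lie in
\[
S:=F\cup\{u_atu_b^{-1}:1\le a,b\le T,\ |a-b|=1\},
\]
where the indices are now integers. Define $\chi:S\to\mathbb{Z}$ by $\chi=0$ on $F$ and $\chi(u_atu_b^{-1})=(-1)^a$. Then $\chi(g^{-1})=-\chi(g)$. Modulo $2$, $\chi$ agrees with the homomorphism $\omega:\pi_1(X)\to\mathbb{Z}/2$ that kills $F$ and sends $t$ to $1$.

We claim that $\chi(g_1)+\chi(g_2)+\chi(g_3)=0$ whenever $g_1g_2g_3=1$ with $g_i\in S$. Applying $\omega$, we see that either none or two of the $g_i$ lie outside $F$, and the first case is trivial. In the second, after a cyclic permutation, $g_1=u_atu_b^{-1}$, $g_2=u_ctu_d^{-1}$ and $g_1g_2\in F$. The normal form forces $b=c$, and the sum is $(-1)^a+(-1)^b=0$.

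So $\chi$ respects every relation of the presentation, and defines a homomorphism $\pi_1(X)\to\mathbb{Z}$ that reduces to $\omega$. This is impossible, since $t$ has order two and $\omega(t)=1$.
\end{proof}

\section{$\delta$-Nerves}

In this section $X$ is a compact geodesic space of diameter $D$. We write $Y:=X_\delta$ and $G:=\pi_\delta(X)$, and $p\in Y$ is the class of the trivial chain. By the definition of the metric, $|g|=d(p,gp)$. More generally, for any $y\in Y$ there are at most $\Gamma_\delta(X,L)$ elements $g\in G$ with $d(y,gy)<L$.

\begin{definition}
The $\delta$-nerve of a cover $\{U_v\}_{v\in V}$ of $Y$ is the simplicial $2$-complex with vertex set $V$ in which two or three vertices span a simplex if one can choose a point from each of the corresponding sets so that all mutual distances are less than $\delta$.
\end{definition}

\begin{lemma}
\label{nerve}If the sets $U_v$ are non-empty and path connected, then the $\delta$-nerve is connected and simply connected.
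\end{lemma}

\begin{proof}
First, every $\delta$-loop in $Y$ is $\delta$-null (cf. \cite{BP}). In fact, two points of $Y$ are less than $\delta$ apart exactly when they have the form $[\alpha]$ and $[\alpha\ast\{x,x'\}]$ with $d(x,x')<\delta$. So a $\delta$-chain starting at $[\alpha]$ consists of the classes $[\alpha\ast\{x_0,\dots,x_i\}]$, where $\{x_0,\dots,x_n\}$ is its projection to $X$. If the chain is closed then its projection is $\delta$-null, and each insertion or deletion in the projection lifts to one in $Y$.

Give each point $y$ of a $\delta$-chain in $Y$ a \textit{name} $v\in V$ with $y\in U_v$. The names form an edge path in the nerve, possibly with repeated vertices. Since $Y$ is connected, so is the nerve. Up to repetitions, every edge loop arises in this way from a $\delta$-loop: choose a pair of points for each edge, and join successive pairs by chains inside the sets $U_v$.

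Contract this $\delta$-loop, keeping the names of the endpoints and naming each new point when it is inserted. An inserted or deleted point and its two neighbors have mutual distances less than $\delta$, so their names lie in a simplex. The homotopy class of the edge loop therefore never changes, and it is trivial at the end.
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{general}]
Cover $X$ by $N$ open $r$-balls, and let $V\subset Y$ be the preimage of the set of centers. The balls $U_v:=B(v,r)$ cover $Y$, and their $\delta$-nerve $K$ is simply connected by Lemma \ref{nerve}. Adjacent vertices are less than $2r+\delta$ apart, so $K$ is a $G$-complex of type $(M,N)$.

Join $\ast$ to each center by a shortest path, and lift this path to start at $p$. Call the endpoint $v$ and the lift $\gamma_v$. Let $\mu$ be the marking for which these endpoints are basic. Then $d(w,\mu(w)p)\le D$ for all $w\in V$, so for each edge
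\[
|\ell(v,w)|=d(\mu(v)p,\mu(w)p)<2D+2r+\delta.
\]
Let $o$ be the basic vertex over a center whose ball contains $\ast$, so that $p\in U_o$.

For basic $v$, let $V_v$ be the set of $w\in V$ such that $U_w$ meets $\gamma_v$. It contains $o$ and $v$, and it spans a connected subgraph because $\gamma_v$ is connected. Suppose $w,w'\in V_v$ lie in one orbit, and take points $y\in U_w$ and $y'\in U_{w'}$ on $\gamma_v$. Their projections lie in a single open $r$-ball and on a shortest path in $X$. So the segment of $\gamma_v$ between $y$ and $y'$ has length less than $2r$, and $d(w,w')<4r$. It follows that $\#V_v\le MN$. Let $P_v$ be a simple edge path from $o$ to $v$ with vertices in $V_v$. Each vertex $w$ on it satisfies
\[
|\mu(w)|\le d(p,w)+D<2D+r.
\]

Apply Proposition \ref{present} to these paths and the subcomplex given by Proposition \ref{triangles}. The resulting presentation is triangular. Its generators are at most $MN^2$ labels and at most $MN^2$ elements $\mu(w)$, all of the required length. The number of relations is at most
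\[
1+MN^2+2M^{3/2}N^{5/2}+N(MN-1)\le4M^{3/2}N^{5/2}.
\]
Finally, by Proposition \ref{edges}, at most $\frac12N^2+2M^{1/2}N^{3/2}$ of the labels suffice to generate $G$.
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{main}]
By compactness, $C(X,r)=N$ for some $r<\frac{\eps}{4}$. Choose $\delta$ so small that (C) applies and $4r+2\delta\le\eps$. Then $\Gamma_\delta(X,4r+2\delta)\le M$ and $2r+\delta\le\frac{\eps}{2}$, so the result follows from Theorem \ref{general}.
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{exact}]
We may assume $D>0$. Choose $r_0\in[\frac{\eps}{16},\frac{\eps}{8})$ such that $N$ balls of radius $r_0$ cover $X$, and put $r:=\min\{r_0,D\}$. The closed $r$-balls with the same centers cover $X$. Only finitely many elements of $\pi_1(X)$ have length below a given bound. So we may choose $\delta$ such that (C) applies, $8r+2\delta\le\eps$, and no element of $G=\pi_1(X)$ has length in $(2D,2D+\delta)$.

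Let $V\subset Y$ be the preimage of the centers. Writing $\overline B$ for closed balls, put
\[
A:=\bigcup_{g\in G}\overline B(gp,D-r),\qquad U_v:=\bigcup\{\overline B(y,r):y\in A\cap\overline B(v,r)\}.
\]
Every point of $Y$ is within $r$ of a point of $A$ and within $r$ of a point of $V$. So the sets $U_v$ are non-empty and cover $Y$. Each is a union of balls containing $v$, hence is path connected, and lies in $\overline B(v,2r)$. Their $\delta$-nerve is therefore a simply connected $G$-complex of type $(M,N)$. Let $K$ be the subcomplex given by Proposition \ref{triangles}.

Say that $g\in G$ is \textit{near} $v\in V$ if $d(v,gp)\le D$. If $g$ and $g'$ are near the same vertex then $|g^{-1}g'|\le2D$. Choose $o\in V$ with $d(o,p)\le r$, and a marking with $\mu(o)=1$ such that each $\mu(v)$ is near $v$. By the definition of $U_v$, for each $x\in U_v$ there is some $g$ near $v$ with $d(x,gp)\le D$. So for every ordered edge or ordered triangle $\sigma$ of $K$, we may choose elements $g_{\sigma,v}$ near the vertices $v\in\sigma$ such that $|g_{\sigma,v}^{-1}g_{\sigma,w}|<2D+\delta$. By the choice of $\delta$,
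\begin{equation}
|g_{\sigma,v}^{-1}g_{\sigma,w}|\le2D\qquad(v,w\in\sigma). \label{short}
\end{equation}
Since $G$ acts freely on ordered simplices, these choices can be made equivariantly. For an ordered edge $\sigma=(v,w)$,
\[
\ell(v,w)=\big(\mu(v)^{-1}g_{\sigma,v}\big)\big(g_{\sigma,v}^{-1}g_{\sigma,w}\big)\big(g_{\sigma,w}^{-1}\mu(w)\big)
\]
is a product of three elements of length at most $2D$. The first part now follows from Proposition \ref{edges}.

For the second part we construct a $G$-complex $K^\ast$. Its vertices \textit{over} $v\in V$ are $v$ itself and the pairs $(\sigma,v)$, where $\sigma$ is an ordered edge or triangle containing $v$. Its $2$-cells are the following, and its edges are their sides.
\begin{enumerate}
\item[(i)] Suppose $\tau\ne\sigma$ is an ordered edge whose vertices $v,w$ belong to $\sigma$. We take the quadrilateral $(\sigma,v),(\sigma,w),(\tau,w),(\tau,v)$, the triangle $v,(\sigma,v),(\tau,v)$, and the triangle $w,(\sigma,w),(\tau,w)$.
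\item[(ii)] For each ordered triangle $\sigma=(u,v,w)$ we take the triangle with vertices $(\sigma,u)$, $(\sigma,v)$, $(\sigma,w)$.
\end{enumerate}
The cells over a single $v$ form a cone with apex $v$. Collapsing these cones gives a complex with vertex set $V$ in which each edge of $K$ appears in parallel copies. The quadrilaterals make these copies homotopic, and the cells in (ii) fill the triangles of $K$. So $K^\ast$ is simply connected. It has $O(M^{3/2}N^{5/2})$ orbits of cells. Extend the marking by $\mu(\sigma,v):=g_{\sigma,v}$. The mark of each vertex over $v$ is near $v$; together with (\ref{short}), this shows that all labels of $K^\ast$ have length at most $2D$.

Let $z$ be a basic vertex of $K^\ast$, lying over $v$. Then $d(p,v)\le D$. On a geodesic from $p$ to $v$, choose points $p=y_0,\dots,y_j$ in $\overline B(p,D-r)$ with
\[
d(y_i,y_{i+1})\le r,\qquad d(y_j,v)\le r,\qquad 1\le j\le\frac Dr\le1+\frac{16D}{\eps}.
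\]
Choose $w_i\in V$ within $r$ of $y_i$, with $w_0=o$ and $w_j=v$. Since $y_{i+1}\in U_{w_i}\cap U_{w_{i+1}}$, consecutive $w_i$ are equal or adjacent. So $K^\ast$ contains a path $P_z$ from $o$ to $z$ with at most $3j+1$ edges, each of whose vertices lies over some $w_i$. As $d(p,w_i)\le D$, the marks of these vertices have length at most $2D$. Proposition \ref{present}, applied to $K^\ast$ and the paths $P_z$, gives the required presentation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} M. Anderson, Short geodesics and gravitational instantons, J. Differential Geom. 31 (1990).

\bibitem{BBB} I. Babenko, F. Balacheff and G. Bulteau, Systolic geometry and simplicial complexity for groups, arXiv:1501.01173.

\bibitem{BHK} E. Babson, C. Hoffman and M. Kahle, The fundamental group of random 2-complexes, J. Amer. Math. Soc. 24 (2011).

\bibitem{BaP} S. Barr\'e and M. Pichot, Sidon sequences and nonpositive curvature, arXiv:2309.14524.

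\bibitem{BP} V. Berestovskii and C. Plaut, Uniform universal covers of uniform spaces, Topology Appl. 154 (2007).

\bibitem{BH} M. Bridson and A. Haefliger, \textit{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{Br} K. S. Brown, Presentations for groups acting on simply-connected complexes, J. Pure Appl. Algebra 32 (1984).

\bibitem{Da} M. Davis, \textit{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

\bibitem{FS} F. Frick and M. Superdock, Vertex numbers of simplicial complexes with free abelian fundamental group, arXiv:2109.11952.

\bibitem{GMMP} D. Govc, W. Marzantowicz, \L. P. Michalak and P. Pave\v{s}i\'c, Fundamental groups of small simplicial complexes, arXiv:2511.02586.

\bibitem{G1} M. Gromov, \textit{Metric Structures for Riemannian and Non-Riemannian Spaces}, Birkh\"auser, 1999.

\bibitem{G2} M. Gromov, Filling Riemannian manifolds, J. Differential Geom. 18 (1983).

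\bibitem{Ma} A. M. Macbeath, Groups of homeomorphisms of a simply connected space, Ann. of Math. 79 (1964).

\bibitem{Ne} A. Newman, Small simplicial complexes with prescribed torsion in homology, Discrete Comput. Geom. 62 (2019).

\bibitem{PW} C. Plaut and J. Wilkins, Discrete homotopies and the fundamental group, arXiv:1205.1137. Statements and numbering refer to the arXiv version.

\bibitem{RS} Y. Rudyak and S. Sabourau, Systolic invariants of groups and 2-complexes via Grushko decomposition, Ann. Inst. Fourier 58 (2008).

\bibitem{ShW} Z. Shen and G. Wei, On Riemannian manifolds of almost nonnegative curvature, Indiana Univ. Math. J. 40 (1991).

\bibitem{SEB} V. T. S\'os, P. Erd\H{o}s and W. G. Brown, On the existence of triangulated spheres in 3-graphs, and related problems, Period. Math. Hungar. 3 (1973), 221--228.

\end{thebibliography}

\end{document}
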